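\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Structure of stable webs]{Birth points, clusters and noise of stable webs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 60K35; Secondary 60G52, 60G20, 28A80}
\keywords{Stable web, Coalescing stable processes, Black noise, Hausdorff dimension}

\begin{abstract}
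We study the structure of the stable web of index $1<\alpha\le2$. Its founding paths have birth points and pairwise distinct birth times, which answers two questions of Mountford and Ravishankar, while for $\alpha<2$ there are other aged paths with no birth point. Between fixed times its clusters are bounded and are separated by a set of Hausdorff dimension $2-\alpha$. The web is a two-dimensional black noise. We compute the spectral measures of the characters of a path exactly and show that every nonempty spectral set has dimension $1/\alpha$. Consequently webs of different indices are independent under every coupling with independent increments.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the stable web, the system of coalescing symmetric stable processes of index $1<\alpha\le2$ started from all points of space-time. Evans, Morris and Sen \cite{EMS} showed that such particles instantly become locally finite. Mountford, Ravishankar and Valle \cite{MRV} gave each path an age and built the web as a collection of aged paths. Mountford and Ravishankar \cite{MR} improved the topology and proved an invariance principle in it. These works establish the limit object. Our aim is to describe it.

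For the Brownian web \cite{FINR} much is known, and most of it rests on the fact that paths cannot cross without meeting. When $\alpha<2$ paths jump over each other and no path shields one region from another. In place of order we use a negative correlation inequality, applied backwards in time, and the potential theory of the difference of two paths. Section 2 sets up the web.

In \cite{MR} it is proved for $\alpha=2$ that aged paths extend to their birth times and that distinct points never have the same age, and both statements are left open for $\alpha<2$. We settle them in Section 3. The second is true. The first is true for \emph{founders}, the paths which for some initial period are older than every path they meet, and the founders carry the whole web (Theorem \ref{thm:birth}). For general aged paths it is false: there are paths which accumulate at every point of the line at birth (Theorem \ref{thm:wild}).

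Read backwards in time, the web is the continuum stepping-stone model with stable migration \cite{DEFKZ}, the kind of model that arises as a scaling limit of populations with heavy-tailed dispersal \cite{BEV}. For $\alpha=2$ its clusters are intervals. For $\alpha<2$ one might expect each cluster to be spread over the whole line. Theorem \ref{thm:cluster} shows that at a fixed time the clusters are bounded, and are open sets up to an interface of dimension exactly $2-\alpha$. At exceptional times they are dense. For stable superprocesses it is compact support that is exceptional, see \cite{HM}.

The last two sections ask what kind of randomness drives the web. Each path is a L\'evy process, so one might look for an underlying Poisson field of jumps. There is none: the web is a two-dimensional black noise (Theorem \ref{thm:black}). This was known for critical percolation \cite{SS}, the Brownian web \cite{EF} and the directed landscape \cite{HP,GGH}. We also find the spectrum (Theorem \ref{thm:spec}). It is described by the range of a stable subordinator of index $1/\alpha$, and every nonempty spectral set of every functional has dimension $1/\alpha$. Tsirelson, who treated the Brownian case, asked whether dimensions other than $1/2$ occur for perfect spectral sets \cite[Question 6d5]{Ts1}. Warren and Watanabe \cite{WW} produced them from Harris flows, whose noises have a Gaussian part. The stable webs produce them from black noises, and different indices give noises which cannot be nontrivially coupled (Corollary \ref{cor:disj}).

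Three borrowed ideas should be pointed out. The negative correlation inequality goes back to Arratia \cite{Ar} on the lattice. Computing a spectral measure from the difference of two partly resampled paths is the method of \cite{Ts1,WW}. The perturbed path of Section 6 is adapted from Ellis and Feldheim \cite{EF}, whose estimates use planar Brownian motion and have to be replaced.

\section{The construction}

A \emph{stable process} is a L\'evy process with $\E e^{ik(X_t-X_0)}=e^{-t|k|^\alpha}$, where $1<\alpha\le2$. Its transition density is $p_t$. We write $|A|$ for Lebesgue measure, and
\[
h(x)=|x|^{\alpha-1},\qquad [x]_n=2^{-n}\lfloor 2^nx\rfloor .
\]
Constants $c,C\in(0,\infty)$ may change from line to line.

The following facts are classical \cite{Be,Po,SY}. We have
\begin{equation}\label{osc}
p_t(x)\le Ct^{-1/\alpha},\qquad \P\Big(\sup_{u,v\le t}|X_u-X_v|>\rho\Big)\le Ct\rho^{-\alpha},
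\end{equation}
and $p_t(x)\asymp t^{-1/\alpha}\wedge t|x|^{-1-\alpha}$ if $\alpha<2$. If $L$ is the local time of $X$ at $0$, suitably normalized, then $h(X_t)-L_t$ is a martingale. The difference $D$ of two independent stable processes is a stable process run at double speed. If $\tau$ is its hitting time of $0$, then $h(D_{t\wedge\tau})$ is a martingale and
\begin{equation}\label{hit}
\P_x(\tau>t)\asymp 1\wedge h(x)\,t^{1/\alpha-1}.
\end{equation}

Given finitely many points $z_j=(x_j,s_j)$, start independent stable processes, the \emph{drivers}, from them. Particles merge when they meet, and a block of merged particles follows the increments of the driver of one of its members. By the strong Markov property the law does not depend on which member is followed, even if the choice is changed at finitely many stopping times. These laws are therefore consistent, and Kolmogorov's theorem gives paths $(X^z)_{z\in\R^2}$, the \emph{stable web}. Translations of the plane preserve its law. Points with dyadic coordinates, and the paths started from them, form the \emph{skeleton}.

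\begin{definition}
A \emph{rectangle} is a product of two open intervals, possibly unbounded. For a rectangle $R$, let $\F_R$ be the completed $\sigma$-field generated by the paths $X^z$, $z\in R$, stopped when they leave $R$, the exit position included. Put $\F_{s,t}=\F_{\R\times(s,t)}$ and $\F=\F_{\R^2}$.
\end{definition}

\begin{lemma}\label{lem:basic}
\begin{enumerate}[label=(\roman*)]
\item The $\sigma$-fields of disjoint rectangles are independent.
\item Let $X$ be a path of the web and $T$ a finite stopping time of $(\F_{-\infty,t})$, not before the start of $X$. Put $z_n=([X_T]_n,[T]_n+2^{-n})$. Then $X^{z_n}\to X$ uniformly on $[T,\infty)$, in probability. On the event that $(X_T,T)$ lies in a rectangle or on its open lower edge, the same holds for the paths stopped on leaving it.
\item If a horizontal line cuts $R$ into $R_1$ and $R_2$, then $\F_R=\F_{R_1}\vee\F_{R_2}$.
\end{enumerate}
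\end{lemma}

\begin{proof}
(i) Call a particle active until it leaves the rectangle in which it started. Let a block with active members follow the active member of least index. Active particles of different rectangles never meet, so the stopped paths of each rectangle depend only on its own drivers.

(ii) We extend $X^{z_n}$ back to time $T$ as a constant. Given the past at time $[T]_n+2^{-n}$, the two paths form a coalescing pair whose initial distance tends to $0$. By scaling, their meeting time and their greatest distance tend to $0$ in probability. Almost surely, a stable process leaves an interval either by a jump from the interior to the exterior, or continuously and then enters the exterior at once; and before that its left limits avoid the boundary. At such a path stopping is continuous for uniform convergence.

(iii) Apply (ii) with $T$ the time of the cut.
\end{proof}

By (ii) the skeleton generates $\F$. The proof of (ii) is unchanged if the filtration is enlarged by an independent process. In the same way, for a random $V$ known at time $s$, we may define $X^{(V,s)}$ as the limit in probability of $X^{([V]_n,s)}$.

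For $s<t$ let $\varphi_{s,t}(x)$ be the eventual value of $X_t^{([x]_n,s)}$, when this sequence is eventually constant. This is a jointly measurable function of $x$ and $\F_{s,t}$. By \eqref{hit} and the Borel--Cantelli lemma, for each $z$ with starting time at most $s$,
\begin{equation}\label{flow}
X^z_t=\varphi_{s,t}(X^z_s)\quad\text{a.s.}
\end{equation}
Let $\xi^s_t=\{X_t^{(x,s)}:x\text{ dyadic}\}$. By \eqref{flow}, almost surely $\xi^s_t\subset\xi^{s'}_t$ for all dyadic $s<s'$ and all $t>s'$. The one result we need from earlier work on the web is the density formula \cite[Section 2]{MRV}, which is classical for $\alpha=2$: for some $\kappa\in(0,\infty)$,
\begin{equation}\label{dens}
\E\,\#(\xi^s_t\cap A)=\kappa\,(t-s)^{-1/\alpha}|A|.
\end{equation}
It follows that for $s<r<t$
\begin{equation}\label{locfin}
\E\,\#\{x\in\xi^s_r:\text{its path visits }[-N,N]\text{ in }[r,t]\}\le \frac{\kappa\,(2N+C(t-r)^{1/\alpha})}{(r-s)^{1/\alpha}}.
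\end{equation}

\begin{definition}
If $y$ lies at time $t$ on a skeleton path started before $t$, put
\[
b(y,t)=\inf\{s<t\text{ dyadic}:y\in\xi^s_t\},\qquad a(y,t)=t-b(y,t).
\]
We call $a$ the \emph{age}; other points have age $0$. An \emph{aged path} born at $\sigma$ is a function $\gamma$ on $(\sigma,\infty)$ which, for every $t>\sigma$, agrees on $[t,\infty)$ with a skeleton path started before $t$, and which satisfies $a(\gamma(t),t)\to0$ as $t\downarrow\sigma$. It is a \emph{founder} if $b(\gamma(t),t)=\sigma$ for all $t$ in some interval $(\sigma,\sigma+\delta)$.
\end{definition}

By \eqref{locfin} all ages are finite, and at all times the points of age at least $\delta>0$ are locally finite. Along a path $b$ is nonincreasing. The founders are the $\epsilon$-paths of \cite[Section 4]{MR}.

\section{Birth points}

\begin{theorem}\label{thm:birth}
With probability one the following hold.
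\begin{enumerate}[label=(\roman*)]
\item Every point $(y,t)$ of positive age lies on a unique founder born at $b(y,t)$.
\item Distinct founders have distinct birth times. Thus there is no time at which two distinct points have the same positive age.
\item Every founder $\gamma$ has a limit at its birth time $\sigma$, and
\[
|\gamma(\sigma+r)-\gamma(\sigma+)|=O\big(r^{1/\alpha}|\log r|^5\big)\quad\text{as }r\downarrow0.
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:wild}
Let $\alpha<2$. With probability one, every point of positive age lies on an aged path whose set of limit points at its birth time is $\R$.
\end{theorem}

\begin{remark}
The metric of \cite{MR} sees a path only from times at which its age is positive. By (i), each such piece is a piece of a founder. So the founders alone represent the stable web of \cite{MR}, and the paths of Theorem \ref{thm:wild} are invisible to that metric.
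\end{remark}

We look backwards in time. Let $T_s(A)=\sup\{a(y,s):y\in A\}$, with $\sup\emptyset=0$. By \eqref{flow}, for dyadic $u>0$, almost surely for all $A$,
\begin{equation}\label{back}
(T_0(A)-u)^+=T_{-u}\big(\varphi_{-u,0}^{-1}A\big).
\end{equation}
The map $\varphi_{-u,0}$ is measurable for $\G_u=\F_{-u,0}$, while $T_{-u}$ is independent of $\G_u$. So we can apply the following lemma conditionally on $\G_u$. Its proof is given at the end of the section.

\begin{lemma}\label{lem:neg}
Let $A,B$ be disjoint Borel sets of finite measure, $r>0$ and $T=T_s$.
\begin{enumerate}[label=(\roman*)]
\item $\P(T(A)>r,\,T(B)>r)\le\P(T(A)>r)\,\P(T(B)>r)$.
\item $1-\exp(-\kappa r^{-1/\alpha}|A|)\le\P(T(A)>r)\le\kappa r^{-1/\alpha}|A|$.
\item If $|A|>0$, then $\P(T(A)=T(B))\le5/6$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:birth}]
\emph{Existence in (i).} Let $\sigma=b(y,t)$ and take a dyadic $r\in(\sigma,t)$. For dyadic $s\in(\sigma,r)$, the points of $\xi^s_r$ whose paths pass through $(y,t)$ form a nonempty set. It is finite by \eqref{locfin}, and it decreases as $s\downarrow\sigma$. So some $x$ belongs to all these sets, and then $b(x,r)=\sigma$. Repeating this from $(x,r)$, along dyadic times decreasing to $\sigma$, gives a founder. Uniqueness follows from (ii).

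\emph{Proof of (ii).} Two distinct founders with the same birth time are apart on some initial interval, so they give two points of the same positive age at a dyadic time. We may take this time to be $0$. Surround the two points by disjoint bounded intervals $I,J$ with dyadic endpoints, containing no other points as old. Then $T_0(I)=T_0(J)$. It is thus enough to show that the event $H=\{T_0(I)=T_0(J)\}$ is null for fixed $I,J$.

For dyadic $u\ge0$ put
\[
m_u=|\varphi_{-u,0}^{-1}I|,\qquad m'_u=|\varphi_{-u,0}^{-1}J|,\qquad M_u=\P(H\mid\G_u).
\]
These are $(\G_u)$-martingales; for $m$ and $m'$ this follows from \eqref{flow}, Fubini's theorem and the invariance of Lebesgue measure. We extend them to $u\in[0,\infty)$ by right limits, using the right-continuous filtration.

By \eqref{back} and Lemma \ref{lem:neg}(ii), $0<T_0(I)<\infty$, and $\{m_u>0\}=\{T_0(I)>u\}$ a.s.\ for each dyadic $u$. As $m$ is a nonnegative martingale, it is bounded away from $0$ on compact subsets of $[0,T_0(I))$. Moreover its left limit at $T_0(I)$ is $0$. Indeed, for $\eps=2^{-n}$ and $\delta,U>0$,
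\[
\P\big(\exists u\in\eps\Z\cap[0,U]:m_u>\delta,\ T_0(I)\le u+\eps\big)\le(U/\eps+1)\,e^{-\kappa\delta\eps^{-1/\alpha}}\to0 .
\]
The same statements hold for $m'$.

Let $S=T_0(I)\wedge T_0(J)$ and $S_n=\inf\{u:m_u\wedge m'_u\le1/n\}$. Then $S_n<S$, $S_n\uparrow S$, and $H=\{\lim m_{S_n}=\lim m'_{S_n}=0\}$. Hence $M_{S_n}\to1_H$ by martingale convergence. On the other hand, \eqref{back} and Lemma \ref{lem:neg}(iii) give $M_u\le5/6$ for dyadic $u<S$, so $M_{S_n}\le5/6$. Therefore $\P(H)=0$.

\emph{Proof of (iii).} By translation invariance and countability, it suffices to fix $N$ and treat the founders with
\[
b(\gamma(0),0)=\sigma\in[-N,-1/N],\qquad|\gamma(0)|\le N.
\]
Constants may depend on $N$. Put
\[
\eps=2^{-n},\qquad\mu=\eps^{1/\alpha}n^2,\qquad\rho=\eps^{1/\alpha}n^5,
\]
and let $u$ range over $\eps\Z\cap[1/(2N),N]$. For $y\in\xi^{-u}_0\cap[-N,N]$, call $\varphi_{-u,0}^{-1}\{y\}$ the cluster of $y$. Let $A_u$ be the union of those clusters which have measure at most $\mu$. This set is $\G_u$-measurable.

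First, $A_u$ is small. Let $r=(2\kappa\mu)^\alpha$. By \eqref{back} and Lemma \ref{lem:neg}(ii), a point whose cluster has measure at most $\mu$ has age at most $u+r$ with conditional probability at least $1/2$. By \eqref{dens}, the expected number of points of $[-N,N]$ with age in $[u,u+r]$ is at most $Cr$. Hence
\[
\E|A_u|\le C\mu^{1+\alpha}.
\]

Second, by the other bound in Lemma \ref{lem:neg}(ii), the probability that for some $u$ and $y$ the cluster has measure greater than $\mu$ while $a(y,0)\le u+8\eps$ is at most $C\eps^{-1}e^{-cn^2}$.

Third, follow the points of $\xi^{-u-2\eps}_{-u-\eps}$ during $[-u-\eps,-u]$, and let $P_u$ be the set of final positions of those whose oscillation exceeds $\rho$. This set is independent of $A_u$. By \eqref{osc} and \eqref{dens} its intensity is at most $C\eps^{-1/\alpha}\eps\rho^{-\alpha}$ times Lebesgue measure. So
\[
\P(\exists u:P_u\cap A_u\ne\emptyset)\le C\eps^{-1}\cdot\eps^{1-1/\alpha}\rho^{-\alpha}\cdot\mu^{1+\alpha}=Cn^{2-3\alpha}.
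\]

The last two bounds are summable in $n$, so neither event occurs for $n$ large. Take such an $n$, a founder $\gamma$ as above, and $u\in\eps\Z$ with $\sigma+2\eps<-u\le\sigma+8\eps$. The point $y=\gamma(0)$ has age at most $u+8\eps$, so $\gamma(-u)\in A_u$, and therefore $\gamma(-u)\notin P_u$. Since $\gamma(-u-\eps)\in\xi^{-u-2\eps}_{-u-\eps}$, the oscillation of $\gamma$ on $[-u-\eps,-u]$ is at most $\rho$. Three such intervals cover $[\sigma+2\eps,\sigma+4\eps]$. Summing over $n$ gives (iii).
\end{proof}

For Theorem \ref{thm:wild} we show that a path has ancestors everywhere.

\begin{lemma}\label{lem:seed}
Let $\alpha<2$. Fix a skeleton point $z=(x,s)$, a time $t>s$, an open interval $I$ and $\delta>0$. Almost surely there is a skeleton point $z'\in I\times(s-\delta,s)$ with $X^{z'}_t=X^z_t$.
\end{lemma}

\begin{proof}
For $r\le s$ and $\eta>0$, let $C_r=\{w\in[x-\eta,x+\eta]:\varphi_{r,t}(w)=X^z_t\}$. Fix $\beta>0$. By \eqref{hit}, $\P(w\notin C_r)\to0$ as $\eta\to0$, uniformly in $|w-x|\le\eta$ and $r\in[s-\eta,s]$. So we can fix a dyadic $\eta<\delta$ such that $\P(|C_r|<\eta)\le\beta$ for all these $r$.

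Take distinct dyadic points $x_1,\dots,x_k$ in a fixed bounded subinterval of $I$. We claim that for small $\eps$ and every Borel set $A\subset[x-\eta,x+\eta]$ with $|A|\ge\eta$,
\begin{equation}\label{try}
\P\big(X_\eps^{(x_j,0)}\in A\text{ for some }j\big)\ge ck\eps\eta,
\end{equation}
with $c$ independent of $k$. Remove from $A$ a fixed neighbourhood of the $x_j$ of measure $\eta/2$. Each path ends in the remaining set with probability at least $2c\eps\eta$. Two given paths both do so without meeting with probability $O(\eps^2)$. They meet by time $\eps$ with probability at most
\[
\int_0^{2\eps}p_{2v}(x_i-x_j)\,dv\Big/\int_0^\eps p_{2v}(0)\,dv=O(\eps^{1+1/\alpha}).
\]
Bonferroni's inequality gives \eqref{try}.

Let $\eps=2^{-n}$ and consider in turn the times $r=s,\,s-\eps,\dots,s-\eta+\eps$. Call $r$ a success if $X_r^{(x_j,r-\eps)}\in C_r$ for some $j$. A success provides $z'$. Given $\F_{r,t}$, it has probability at least $ck\eps\eta$ whenever $|C_r|\ge\eta$. Outside probability $2\beta$, at least half of the times have $|C_r|\ge\eta$. So the probability of no success is at most $2\beta+e^{-ck\eta^2/2}$. Let $k\to\infty$ and then $\beta\to0$.
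\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wild}]
The age along a skeleton path tends to $0$ at its starting point $(x,s)$. Indeed, for dyadic $\delta>0$ we have $x\notin\xi^{s-\delta}_s$ a.s., and by \eqref{locfin} only finitely many paths from this set come near $x$ in a bounded time.

Let $I_1,I_2,\dots$ list the open intervals with dyadic endpoints, each infinitely often. Given $(y,t)$, take a skeleton point $z_0=(x_0,s_0)$ with $s_0<t$ and $X_t^{z_0}=y$, and a dyadic $t_0\in(s_0,t)$. By Lemma \ref{lem:seed}, choose recursively a skeleton point $z_n=(x_n,s_n)$ with $x_n\in I_n$ and $s_n<s_{n-1}$, whose path has merged with $X^{z_{n-1}}$ by time $t_{n-1}$. Then choose a dyadic $t_n\in(s_n,s_{n-1})$ at which $X^{z_n}$ is in $I_n$ and has age less than $1/n$. The $t_n$ decrease to some $\sigma\ge b(y,t)$. The path equal to $X^{z_n}$ on $[t_n,\infty)$ for each $n$ has the required properties.
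\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:neg}]
By \eqref{dens}, $T(A)$ has no atom in $(0,\infty)$, and $\{T(A)>r\}$ agrees a.s.\ with $\{\xi^{s-r}_s\cap A\neq\emptyset\}$.

(i) Consider first finitely many coalescing random walks on $\Z$, built from independent arrows at the points of $\Z^2$. Let $v_n(A)$ be the probability that no walk is in $A$ at step $n$. We show by induction that $v_n(A\cup B)\le v_n(A)v_n(B)$ for disjoint $A,B$; this is clear for $n=0$. Let $A',B'$ be the preimages of $A,B$ under the arrows of step $n+1$. The pairs $(1_{x\in A'},1_{x\in B'})$ are independent over $x$, and each has at most one nonzero entry. So the whole family of indicators is negatively associated \cite{JP}. As $v_n$ is decreasing,
\[
v_{n+1}(A\cup B)=\E v_n(A'\cup B')\le\E[v_n(A')v_n(B')]\le v_{n+1}(A)\,v_{n+1}(B).
\]

Now take a symmetric aperiodic walk attracted to our stable process, and couple finitely many independent rescaled copies so that they converge a.s.\ to the drivers. The first meeting time of two copies converges in law, by the local limit theorem, since its Laplace transform is a ratio of Green functions. Its lower limit is at least the meeting time of the drivers. It therefore converges in probability. The meeting times of different pairs of drivers are a.s.\ distinct and have continuous laws. The occupied set is obtained by killing each driver when it first meets a surviving one of lower index, so the occupied sets at time $r$ converge. This gives the inequality for finitely many stable particles and finite unions of intervals. It extends to Borel sets because $p_r$ is bounded, and to all dyadic starting points by monotone convergence. Passing to complements gives (i).

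(ii) The upper bound is \eqref{dens}. Cut $A$ into its intersections $A_i$ with the dyadic intervals of length $2^{-n}$. By (i),
\[
\P(T(A)\le r)\le\prod_i\P(T(A_i)\le r)\le\exp\Big(-\sum_i\P(T(A_i)>r)\Big).
\]
As $n\to\infty$, the sum increases to $\E\,\#(\xi^{s-r}_s\cap A)$.

(iii) By (ii), $0<T(A)<\infty$, so there is an $r$ with $\P(T(A)>r)=1/2$. If $\delta=\P(T(A)\ne T(B))$, then (i) gives $\frac12-\delta\le\frac12(\frac12+\delta)$. That is, $\delta\ge1/6$.
\end{proof}

\section{Clusters}

We now fix the initial and final times, which by scaling may be taken to be $0$ and $1$. Let $\Sigma$ be the closed set of points in no neighbourhood of which the map $w\mapsto X_1^{(w,0)}$, $w$ dyadic, is constant. Off $\Sigma$ the function $\varphi_{0,1}$ is defined and locally constant.

\begin{theorem}\label{thm:cluster}
Almost surely the preimage under $\varphi_{0,1}$ of every bounded set is bounded, and $\Sigma$ has Hausdorff dimension $2-\alpha$.
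\end{theorem}

\begin{remark}
For $\alpha<2$ it is essential that the times be fixed. Let $(y,t)$ have positive age. By Lemma \ref{lem:seed}, for each open interval $I$ with dyadic endpoints, the times at which some skeleton path through $(y,t)$ is in $I$ contain a dense open subset of $(b(y,t),t)$. By Baire's theorem there is a dense set of times at which the ancestors of $(y,t)$ are dense in $\R$.
\end{remark}

We need a moment version of the result of \cite{EMS} that particles from a bounded set become finite in number.

\begin{lemma}\label{lem:mom}
Let $\zeta=\{X_1^{(w,0)}:w\in[0,1]\text{ dyadic}\}$. Then $\E\sum_{y\in\zeta}(1+|y|)<\infty$.
\end{lemma}

\begin{proof}
Choose $\theta>0$ with $\alpha\theta<1-1/\alpha$. Put $r_n=\sum_{m\ge n}2^{-m\theta}$ and $I_n=[-r_n,1+r_n]$. By \eqref{osc}, each of our paths lies in $I_n$ at time $2^{-n}$ for all large $n$. Thus each $y\in\zeta\setminus I_0$ is the endpoint of a path which, for some $n\ge0$, is in $\xi^0_{2^{-n-1}}\cap I_{n+1}$ at time $2^{-n-1}$ and then has an increment $\Delta$ over $[2^{-n-1},2^{-n}]$ with $|\Delta|>2^{-n\theta}$. By \eqref{dens}, \eqref{osc} and the Markov property, scale $n$ contributes at most
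\[
C2^{n/\alpha}\,\E\big[1+|\Delta|;\,|\Delta|>2^{-n\theta}\big]\le C2^{n/\alpha}\,2^{-n(1-\alpha\theta)},
\]
which is summable. The points in $I_0$ are controlled by \eqref{dens}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cluster}]
By translation invariance, the expected number of integers $j$ such that some dyadic point of $[j,j+1]$ is sent into $[-N,N]$ is at most $(2N+1)\,\E\#\zeta$. This proves boundedness.

\emph{Upper bound.} Let $\eps=2^{-n}$ be small. At time $\eps^\alpha$ the paths from the dyadic points of $[0,\eps]$ occupy a set distributed as $\eps\zeta$. If they have not all merged at time $1$, one of these points has failed to merge with the one nearest the origin. By \eqref{hit} this has probability at most
\[
C\,\E\sum_{y\in\zeta}h(2\eps y)\le C\eps^{\alpha-1}.
\]
So the expected number of intervals $[j\eps,(j+2)\eps]$ needed to cover $\Sigma\cap[0,1]$ is $O(\eps^{\alpha-2})$, and $\dim\Sigma\le2-\alpha$.

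\emph{Lower bound.} We may assume $\alpha<2$. Fix $\theta<1/\alpha$ close to $1/\alpha$. For $x\in\eps\Z\cap[0,1)$ consider the paths from $(x,0)$ and $(x+\eps,0)$, with difference $D$ and meeting time $\tau$. For $v=2^{-m}\le1/4$, let $O_v$ be the larger of their oscillations on $[v,2v]$. Put
\[
E_x=\{\tau>1,\ O_v\le Kv^\theta\text{ for all these }v\}.
\]
We have $\E h(D_v)=\eps^{\alpha-1}$ and $h(D_{2v})\le h(D_v)+h(2O_v)$. By \eqref{hit}, \eqref{osc} and the Markov property at times $2v$ and $v$,
\begin{align*}
\P(\tau>1,\,O_v>Kv^\theta)&\le C\,\E\big[h(D_v)+h(2O_v);\ \tau>v,\ O_v>Kv^\theta\big]\\
&\le C\eps^{\alpha-1}\big(K^{-\alpha}v^{1-\alpha\theta}+K^{-1}v^{1/\alpha-\theta}\big).
\end{align*}
Summing over $v$ and fixing $K$ large, we obtain $\P(E_x)\asymp\eps^{\alpha-1}$.

Let $d=|x-x'|\ge4\eps$ and $s=cd^{1/\theta}\le1/2$. If $c$ is small, then on $E_x\cap E_{x'}$ each of the four paths moves by less than $d/4$ up to time $s$. So the two pairs stay in two fixed disjoint rectangles until then. Let $U_x$ be the event that the pair from $x$ stays in its rectangle and does not meet up to time $s$, and define $U_{x'}$ likewise. By \eqref{hit} and Lemma \ref{lem:basic}(i),
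\[
\P(E_x\cap E_{x'})\le C\,\E[h(D_s);U_x]\,\P(U_{x'})\le C\eps^{2(\alpha-1)}s^{1/\alpha-1}\le C\eps^{2(\alpha-1)}d^{-\frac{\alpha-1}{\alpha\theta}}.
\]

Let $\nu_n$ be the measure with density $\eps^{1-\alpha}\sum_x1_{E_x}1_{[x,x+\eps]}$. Its expected mass is bounded below. For $0<\beta<1-(\alpha-1)/(\alpha\theta)$, the expected energy $\E\iint|w-w'|^{-\beta}\nu_n(dw)\nu_n(dw')$ is bounded above, and so is the second moment of the mass. By the Paley--Zygmund inequality, with positive probability a subsequence of $(\nu_n)$ converges to a nonzero measure of finite $\beta$-energy. Any such limit is carried by $\Sigma$. Hence $\P(\dim\Sigma\ge\beta)>0$.

The bounded rectangles generate $\F$, so by Lemma \ref{lem:basic}(i) the integer translations of space act ergodically. The probability is therefore $1$. Let $\theta\uparrow1/\alpha$ and $\beta\uparrow2-\alpha$.
\end{proof}

\section{The noise}

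A \emph{two-dimensional noise} \cite{EF} is a generating family of $\sigma$-fields $\F_R$ with three properties. It is covariant under a measure-preserving action of the translations. Disjoint rectangles have independent $\sigma$-fields. And $\F_R=\F_{R_1}\vee\F_{R_2}$ whenever a horizontal or vertical line cuts $R$ into $R_1$ and $R_2$. The noise is \emph{black} if $0$ is the only $f\in L^2$ such that $\E[f|\F_R]=\E[f|\F_{R_1}]+\E[f|\F_{R_2}]$ for all such cuts.

\begin{theorem}\label{thm:black}
For every $1<\alpha\le2$ the stable web is a two-dimensional black noise.
\end{theorem}

By Lemma \ref{lem:basic}, $(\F_{s,t})$ is a noise over the time axis, and we use Tsirelson's spectral theory for such noises (\cite{Ts1}, \cite[Section 9]{Ts2}). For a finite union $K$ of compact intervals, let $\F_{K^c}$ be generated by the $\F_{s,t}$ with $(s,t)\cap K=\emptyset$. There is a unique projection-valued measure $Q$ on the space of compact sets $S\subset\R$ such that
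\[
Q(S\cap K=\emptyset)=\E[\,\cdot\,|\,\F_{K^c}]\quad\text{for all such }K.
\]
The \emph{spectral measure} of $f\in L^2$ is $\mu_f=\langle Q(\cdot)f,f\rangle$. It is determined by its values on the events $\{S\cap K=\emptyset\}$. The projection $Q(S=\emptyset)$ is the expectation, and the range of $Q(\#S=1)$ consists of the variables which are additive over time intervals.

Let $\mathcal R$ be the closed range of a stable subordinator of index $1/\alpha$ started at $0$.

\begin{theorem}\label{thm:spec}
\begin{enumerate}[label=(\roman*)]
\item For $k\ne0$ and $s<t$, the spectral measure of $\exp(ikX_t^{(x,s)})$ is the law of
\[
(t-\mathbf e-\mathcal R)\cap[s,t],
\]
where $\mathbf e$ is independent of $\mathcal R$ and exponential of rate $2|k|^\alpha$.
\item For every $f\in L^2(\F)$, $\mu_f$-almost every nonempty set has Hausdorff dimension $1/\alpha$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:disj}
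Let stable webs of indices $\alpha\ne\beta$ be defined on one probability space, in such a way that the $\sigma$-fields $\F^\alpha_{s,t}\vee\F^\beta_{s,t}$ of disjoint time intervals are independent. Then the two webs are independent. In particular their noises are not isomorphic.
\end{corollary}

Resample the web at times in $K$, keep it elsewhere, and mark the new variables by a prime. Then
\begin{equation}\label{resample}
\mu_f(S\cap K=\emptyset)=\E[f\overline{f'}],\qquad\mu_f(S\cap K\neq\emptyset)=\tfrac12\E|f-f'|^2 .
\end{equation}
For $X=X^{(x,s)}$, \eqref{flow} shows that $D=X-X'$ starts from $0$ at time $s$ and moves as the difference of two independent stable processes, except that $0$ is absorbing at times outside $K$. For events up to time $t$ we may assume that $K\subset[s,t]$ and that its components are nondegenerate. The next lemma is the key computation.

\begin{lemma}\label{lem:equil}
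If $r\in[s,t]$ is not the left endpoint of a component of $K$, then
\[
q(r):=\P(D_r\ne0)=\P\big((r-\mathcal R)\cap K\neq\emptyset\big).
\]
\end{lemma}

\begin{proof}
For the free difference process started at $0$, the last zero before time $r$ follows the generalized arcsine law \cite{Be}. Its density at $v$ is $p_{2v}(0)\,u(r-v)$, where $u(w)=cw^{1/\alpha-1}$. By the strong Markov property at the first zero, the density from a starting point $y$ is $p_{2v}(y)\,u(r-v)$.

If $D_r\ne0$, the last zero of $D$ before $r$ lies in a component $[v_1,v_2]$ of $K$. From time $v_1$ until its first zero after $v_2$, $D$ is the free process. Hence
\[
q(r)=\int_{-\infty}^r g(v)\,u(r-v)\,dv,
\]
where $g(v)=\E\,p_{2(v-v_1)}(D_{v_1})$ on each component $[v_1,v_2]$, and $g=0$ off $K$.

Now $u$ is the potential density of a stable subordinator $\Lambda$ of index $1/\alpha$. So $q(r)=\E\int_0^\infty g(r-\Lambda_v)\,dv$. Let $T$ be the first time at which $r-\Lambda$ is in $K$. Since $g$ vanishes off $K$, the strong Markov property gives
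\[
q(r)=\E[q(r-\Lambda_T);\,T<\infty].
\]
On $K$ we have $q=1$, except at left endpoints, because $D$ has a density at such times. A fixed nonzero point a.s.\ does not belong to $\mathcal R$. Hence $q(r)=\P(T<\infty)=\P((r-\mathcal R)\cap K\ne\emptyset)$.
\end{proof}

To pass from one path to all functionals we use a representation property, proved at the end of the section.

\begin{lemma}\label{lem:rep}
The variables
\[
Y\cdot\big(e^{ikX_t^{(x,r)}}-\E e^{ikX_t^{(x,r)}}\big),
\]
with $r<t$, $x,k\in\R$ and $Y$ bounded and $\F_{-\infty,r}$-measurable, span a dense subspace of the centred variables in $L^2(\F)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:spec}]
(i) Let $\lambda=2|k|^\alpha$ and $\psi(r)=1-\E e^{ikD_r}$. Outside $K$ the generator of $D$ maps $e^{iky}$ to $-\lambda e^{iky}1_{y\ne0}$. On $K$ it maps it to $-\lambda e^{iky}$, and there $\P(D_r=0)=0$ for almost every $r$. In both cases Dynkin's formula gives $\psi'=\lambda(q-\psi)$, and $\psi(s)=0$. By Lemma \ref{lem:equil},
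\[
\psi(t)=\int_s^t\lambda e^{-\lambda(t-r)}q(r)\,dr=\P\big((t-\mathbf e-\mathcal R)\cap K\ne\emptyset\big).
\]
By \eqref{resample}, $\psi(t)$ is the spectral mass of $\{S\cap K\ne\emptyset\}$. This proves (i).

(ii) Let $f$ be a bounded function of finitely many variables $X^{z_j}_{t_j}$, where $z_j=(x_j,s_j)$. By \eqref{resample} and Lemma \ref{lem:equil},
\[
\mu_f(S\cap K\ne\emptyset)\le2\|f\|_\infty^2\sum_j\P\big((t_j-\mathcal R)\cap[s_j,t_j]\cap K\ne\emptyset\big).
\]
The expected number of intervals $[i\eps,(i+1)\eps]$ met by a bounded part of $\mathcal R$ is $O(\eps^{-1/\alpha})$. So the same holds for $S$ under $\mu_f$, and $\dim S\le1/\alpha$ by Fatou's lemma. Such $f$ are dense, hence $Q(\dim S>1/\alpha)=0$.

Next consider a variable $YG$ as in Lemma \ref{lem:rep}, with $G$ the centred exponential. The measure $\mu_G$ is the measure in (i) restricted to nonempty sets. Every nontrivial initial part of $\mathcal R$ a.s.\ has dimension $1/\alpha$ \cite{Be}, so $\mu_G$ is carried by sets of that dimension. By independence, $\E[YG|\F_{K^c}]=\E[Y|\F_{K^c}]\,\E[G|\F_{K^c}]$. Thus $\mu_{YG}$ is the image of $\mu_Y\otimes\mu_G$ under taking unions. It follows that $Q(S\neq\emptyset,\ \dim S<1/\alpha)$ annihilates $YG$. It also annihilates the constants, so by Lemma \ref{lem:rep} it is $0$.
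\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:black}]
Given Lemma \ref{lem:basic}, the noise property needs only the case of vertical cuts, which is Proposition \ref{prop:vert} below. A variable which is additive over all cuts is additive over time intervals. It is therefore in the range of $Q(\#S=1)$, and this projection is $0$ by Theorem \ref{thm:spec}(ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:disj}]
Take $f\in L^2(\F^\alpha)$ and $g\in L^2(\F^\beta)$. We claim that
\[
\langle Q^\alpha(\mathcal A)f,g\rangle=\langle f,Q^\beta(\mathcal A)g\rangle
\]
for every Borel family $\mathcal A$ of compact sets. Both sides are complex measures in $\mathcal A$, so we may take $\mathcal A=\{S\cap K=\emptyset\}$. By linearity and density we may also take $f=f_1f_2$ and $g=g_1g_2$, with $f_1,g_1$ depending on times outside $K$ and $f_2,g_2$ on times in $K$. Then both sides equal $\E[f_1\bar g_1]\,\E f_2\,\E\bar g_2$.

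Now let $\mathcal A=\{\dim S=1/\alpha\}$ and let $f$ be centred. By Theorem \ref{thm:spec}(ii), $Q^\alpha(\mathcal A)f=f$ and $Q^\beta(\mathcal A)=0$. So $\langle f,g\rangle=0$, which is independence. An isomorphism of the noises would give a coupling of this kind with $\F^\alpha=\F^\beta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:rep}]
Let $f$ be centred and orthogonal to all these variables. For $z=(x,s)$ consider the martingale $N^{z,k}_t=\exp(ikX^z_t+|k|^\alpha(t-s))$. Replacing $X^z_r$ by $[X^z_r]_n$ and using \eqref{flow}, we see that $f$ is orthogonal to $Y(N^{z,k}_t-N^{z,k}_r)$ for $s\le r<t$ and bounded $\F_{-\infty,r}$-measurable $Y$.

Fix $z_1,\dots,z_n$, and take independent stable processes $B^1,\dots,B^n$, independent of the web. In the joint filtration, $f$ is orthogonal to every square-integrable stochastic integral against some $N^{z,k}$, or against the corresponding exponential martingale of some $B^j$. Indeed, this is immediate for simple integrands which are products of a function of the web and a function of the $B^j$, and these are total.

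Let $W^j$ follow $X^{z_j}$ until it meets some $X^{z_i}$ with $i<j$, and follow the increments of $B^j$ afterwards. The $W^j$ are independent stable processes, and they determine the $X^{z_j}$. For compactly supported step functions $k_j$, the martingales
\[
\mathcal E^j_t=\exp\Big(i\int^tk_j\,dW^j+\int^t|k_j(v)|^\alpha\,dv\Big)
\]
are bounded and have no mutual covariation. Hence
\[
\prod_j\mathcal E^j_\infty=1+\sum_j\int\prod_{i\ne j}\mathcal E^i_{v-}\,d\mathcal E^j_v .
\]
The sum on the right is a finite sum of stochastic integrals of the two kinds above. So $f$ is orthogonal to all these products, which are total in $L^2(\sigma(W^1,\dots,W^n))$. Therefore $\E[f|X^{z_1},\dots,X^{z_n}]=0$ for all choices of points, and $f=0$.
\end{proof}

\section{Vertical cuts}

It remains to show that no randomness is lost along a vertical line, although every path hits the line at uncountably many times.

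\begin{proposition}\label{prop:vert}
If a vertical line cuts $R$ into $R_1$ and $R_2$, then $\F_R=\F_{R_1}\vee\F_{R_2}$.
\end{proposition}

By translation we take the line to be $\{0\}\times\R$ and consider a path $X=X^{(x,0)}$ started in $R$. Fix $t>0$, divide $[0,t]$ into $N$ equal \emph{slots}, and let $B$ be a stable process independent of the web. Define a path $X'$ from $(x,0)$ as follows. At the start of each slot it follows the path of the web from its current position. If it hits $0$, it follows the increments of $B$ for the rest of the slot.

In the joint filtration $X$ and $X'$ are both stable processes. From any time they move independently until they next meet. Put $D=X-X'$.

\begin{lemma}\label{lem:pert}
$\E h(D_t)\to0$ as $N\to\infty$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:vert}]
Let $\mathcal K=\F_{R_1}\vee\F_{R_2}\vee\sigma(B)$. We first check that $X'$, stopped on leaving $R$, is $\mathcal K$-measurable. Suppose this is known up to a stopping time at which $X'$ is in $R_i$ and is following the web. By Lemma \ref{lem:basic}(ii), the piece of web path from there until it leaves $R_i$ is a limit of skeleton paths stopped on leaving $R_i$, whose starting points are $\mathcal K$-measurable. So this piece is $\mathcal K$-measurable. Successive passages between $R_1$ and $R_2$ can accumulate only at a time when the left limit of the path is $0$. By quasi-left-continuity the path itself is then at $0$. So these pieces give the path until it hits $0$ or leaves $R$, and the rest of the slot is given by $B$.

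The process $D$ is a martingale, bounded in $L^p$ for $1<p<\alpha$ uniformly in $N$. By Lemma \ref{lem:pert}, $D_t\to0$ in $L^1$, and by Doob's inequality $X'\to X$ uniformly on $[0,t]$ in probability. As in Lemma \ref{lem:basic}(ii), the paths stopped on leaving $R$ converge too. Thus the stopped path $X$ is $\mathcal K$-measurable. Since $B$ is independent of the web, it is measurable for $\F_{R_1}\vee\F_{R_2}$. The reverse inclusion is clear.
\end{proof}

A union bound over the slots shows only that $\E h(D_t)$ is bounded. The gain comes from the fact that, while the two paths are apart, $X'$ uses up a large amount of its local time at $0$. This is the content of the next lemma.

\begin{lemma}\label{lem:lt}
Let $X,X'$ be independent stable processes started at $y,y'$, with meeting time $\tau$, and let $L$ be the local time of $X'$ at $0$. For each $M>1$, $\E L_{\tau\wedge N}\to\infty$ as $N\to\infty$, uniformly over $|y|,|y'|\le M$ with $|y-y'|\ge1/M$.
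\end{lemma}

\begin{proof}
Let $Z$ and $\tau_1$ be the place and time of meeting when $(y,y')=(1,0)$. By scaling and symmetry, in general $(X'_\tau,\tau)$ has the law of $(y'+(y-y')Z,\ |y-y'|^\alpha\tau_1)$. Since $h$ is subadditive,
\[
\E L_{\tau\wedge N}=\E h(X'_{\tau\wedge N})-h(y')\ge M^{1-\alpha}\,\E\big[h(Z);\,\tau_1\le N(2M)^{-\alpha}\big]-2h(M).
\]
So it suffices to show that $\E h(Z)=\infty$. Start the pair at $(1,0)$.

The variable $Z$ is not constant. If it were equal to $z$, the Markov property would give $zX_1+(1-z)X'_1=z$ on the event $\{\tau>1\}$, which is impossible because the left side has a density. Hence there is a $c>0$ with $\P(|w+Z|\ge c)\ge c$ for all $w\in\R$. The strong Markov property at the first time when $|X-X'|>r$ now gives
\[
\P(|Z|\ge cr)\ge c\,\P\Big(\sup_{v\le\tau}|X_v-X'_v|>r\Big),\qquad r>0.
\]
The martingale $h(X_{v\wedge\tau}-X'_{v\wedge\tau})$ starts at $1$ and converges to $0$, so its supremum is not integrable. Therefore $\E h(Z)=\infty$.
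\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:pert}]
Rescale so that the slots are $[k,k+1]$, $0\le k<N$. We must show that $\E h(D_N)=o(N^{1-1/\alpha})$, uniformly in the starting point.

Let $\theta_k$ be the first zero of $X'$ in $[k,\infty)$, and let $\tau_k$ be the first zero of $D$ in $[k+1,\infty)$. By \eqref{osc} and the strong Markov property,
\begin{equation}\label{visits}
\sum_{k<N}\P(\theta_k\le k+1)\le C\sum_{k<N}\P(|X'_{k+1}|\le1)\le CN^{1-1/\alpha}.
\end{equation}
Let $E_k$ be the event that $\theta_k\le k+1$ and $D$ vanishes somewhere in $[\theta_k,k+1]$. Off $E_k$, two paths which meet in slot $k$ are still together at its end. So if $D_N\ne0$, the last slot $k$ containing a zero of $D$ is such that $E_k$ occurs and $\tau_k>N$. As $h(D)$ is a martingale between times $k+1$ and $\tau_k$,
\begin{equation}\label{last}
\E h(D_N)\le\sum_{k<N}\E[h(D_N);\,E_k,\ \tau_k>N]=\sum_{k<N}\E[h(D_{k+1});\,E_k].
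\end{equation}

Fix $M>1$ and put
\[
G_k=E_k\cap\{|X_{k+1}|\le M,\ |X'_{k+1}|\le M,\ |D_{k+1}|\ge1/M\}.
\]
Let $O_k$ be the sum of the oscillations of $X$ and $X'$ on $[\theta_k,\theta_k+1]$. On $E_k$, each of $|X_{k+1}|$, $|X'_{k+1}|$ and $|D_{k+1}|$ is at most $O_k$. So on $E_k\setminus G_k$ either $|D_{k+1}|<1/M$ or $O_k>M$. By \eqref{osc}, applied at $\theta_k$, and \eqref{visits},
\begin{equation}\label{bad}
\sum_{k<N}\E[h(D_{k+1});\,E_k\setminus G_k]\le C\,(M^{1-\alpha}+M^{-1})\,N^{1-1/\alpha}.
\end{equation}

If $l>k$ and $E_l$ occurs, then $\tau_k\le l+1$. Thus the intervals $[k+1,\ \tau_k\wedge(k+1+N)]$, over those $k$ for which $G_k$ occurs, do not overlap, and they lie in $[0,2N]$. The expected local time of $X'$ at $0$ up to time $2N$ is at most $CN^{1-1/\alpha}$. By Lemma \ref{lem:lt}, the conditional expectation at time $k+1$ of the local time gained in the $k$th interval is, on $G_k$, at least a number which depends only on $M$ and $N$ and tends to infinity with $N$. Hence
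\[
\sum_{k<N}\P(G_k)=o(N^{1-1/\alpha}).
\]
On $G_k$ we have $h(D_{k+1})\le h(2M)$. Together with \eqref{last} and \eqref{bad}, this gives
\[
\limsup_{N\to\infty}N^{1/\alpha-1}\,\E h(D_N)\le C\,(M^{1-\alpha}+M^{-1}).
\]
Letting $M\to\infty$ completes the proof.
\end{proof}

\end{document}
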